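\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mE}{\mathcal E}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mM}{\mathcal M}
\newcommand{\mD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\rs}{\rho^*_{\alpha,\epsilon}}
\newcommand{\ns}{\nu^*_{\alpha,\epsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{A short proof of exponential convergence for the kinetic Adaptive Biasing Potential dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lelièvre, Lin and Monmarché proved that the kinetic Langevin diffusion on the torus, with a mean-field Adaptive Biasing Potential, converges exponentially fast in free energy. Their proof calls on a non-linear hypocoercivity theorem and on a hypoelliptic regularization estimate. We prove the same statement directly, without a modified entropy, a regularization estimate or a functional inequality in the position variable. Two observations suffice: the bias can only move if free energy is dissipated, and under a bounded force the position forgets a fixed fraction of the initial entropy. We also give a one-page proof of their stability estimate for the minimizers of the free energy.
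\end{abstract}

\section{Introduction}

\subsection{Langevin sampling and adaptive biasing}

Let $\T^d=\R^d/\Z^d$, $U\in C^\infty(\T^d)$ and $\beta>0$. In molecular simulation, the Gibbs measure $\rho^*\propto e^{-\beta U}$ is usually sampled with the kinetic Langevin diffusion
\begin{equation}\label{eq:Langevin}
\dd X_t=V_t\,\dd t,\qquad \dd V_t=b_t(X_t)\,\dd t-V_t\,\dd t+\sqrt{2/\beta}\,\dd B_t,
\end{equation}
where $B$ is a Brownian motion and the force is $b_t=-\na U$. This is slow when $U$ has several deep wells. Adaptive biasing methods add to $U$ a potential, learnt during the run, which pushes a few chosen coordinates away from the regions where they accumulate.

Lelièvre, Lin and Monmarché~\cite{LLM} introduced a mean-field scheme of this type, along which an explicit convex free energy decreases. Their main theorem~\cite[Theorem 4]{LLM} says that, for the kinetic process, this free energy converges exponentially fast to its minimum. They also studied the overdamped process, whose non-regularized version was recently analyzed further in~\cite{Blassel}. Our purpose is to give a simpler proof of the kinetic theorem.

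\subsection{Long time behaviour of non-linear kinetic dynamics}

The difficulty is that the dissipation of the free energy only sees the velocities: it vanishes whenever they are Maxwellian given the position, whatever the law of the position. Convergence without a rate can be obtained from LaSalle's principle~\cite{KRTY}. To get a rate, the authors of~\cite{LLM} check the assumptions of two results of Chen, Lin, Ren and Wang~\cite[Theorem 2.1 and Proposition 5.5]{CLRW}, which carry the analysis. The first one extends Villani's method~\cite{Villani}. A twisted Fisher information is added to the free energy and differentiated along the non-linear flow, and the estimate is closed by a uniform log-Sobolev inequality in phase space. The second one uses a time-weighted version of this functional to bound the Fisher information at positive times by the initial free energy. As far as we know, this is so far the only proof of~\cite[Theorem 4]{LLM}.

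More recently, Lu~\cite{Lu} replaced the Fisher information by a corrector built from an optimal transport map. This gives sharp rates for convex potentials, and Monmarché~\cite{Monmarche} treated displacement-convex free energies. Li and Lu~\cite{LiLu} allow a negative lower bound on the Hessian, provided a Talagrand inequality compensates for it. These curvature assumptions do not cover a general multimodal potential.

\subsection{Contributions}

We add no corrector to the free energy. We look at the time window $[0,2]$ and call $\mD$ the free energy lost during this window. The argument has three parts.
\begin{enumerate}
\item The bias depends on the law of the position, which is transported by the mean velocity, and the mean velocity is controlled by the dissipation. So the force changes by $O(\sqrt{\mD})$ over the window. We can then use a single reference measure, the Gibbs measure of the initial force.
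\item On the torus, the laws of $X_t$ issued from any two points of phase space overlap by a fixed amount, however large the initial velocities. So for $t\in[1,2]$ the relative entropy of $X_t$ is at most a fixed fraction of that of $(X_0,V_0)$, up to $O(\mD)$.
\item At some time $t\in[1,2]$, the relative entropy of $V_t$ given $X_t$ is $O(\mD)$.
\end{enumerate}
The total relative entropy has dropped by $O(\mD)$ only. It must therefore have been $O(\mD)$ at time $0$, and exponential decay follows.

The tools are classical, and what we believe to be new is their combination. The splitting of the entropy into a position part and a velocity part is that of Desvillettes and Villani~\cite{DV}. Recovering coercivity over a time window is the point of view of~\cite{AAMN,CLW,LiLu}, and freezing the adaptation over a window is customary for adaptive Markov chains~\cite{RR}. Doeblin-type arguments for linear kinetic equations on the torus can be found in~\cite{CCEY}. We get the overlap from a coupling by change of measure~\cite{ATW,GW}, and turn it into an entropy contraction by an inequality from~\cite{Cohen,DLM}. Dobrushin contraction and entropy estimates also appear together, for Hamiltonian Monte Carlo, in~\cite{Oberdorster}. Convexity enters through the entropy sandwich of~\cite{Chizat,NWS}.

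We also shorten the other long argument of~\cite{LLM}, which compares the regularized and non-regularized minimizers by a fixed point theorem in Sobolev spaces. A finite iteration and the entropy sandwich are enough for this.

\subsection{Outline}

Section~\ref{sec:results} states the results. The proof of the main one, Theorem~\ref{thm:kinetic}, consists of Section~\ref{sec:identity}, Sections~\ref{sec:dissipation}--\ref{sec:kinetic} and a classical lemma proven in Appendix~\ref{sec:appendix}. It does not use Sections~\ref{sec:stability} and~\ref{sec:overdamped}, which recover the other theorems of~\cite{LLM}. No result of~\cite{LLM} or~\cite{CLRW} is used.

\subsection{Notations and standard inequalities}

We identify a measure with its Lebesgue density when it has one. The position marginal of a law $\nu$ on $\T^d\times\R^d$ is $\nu^x$, and $\mM=\mathcal N(0,\beta^{-1}I_d)$. The relative entropy is $\mH(\mu|\pi)=\int\ln\frac{\dd\mu}{\dd\pi}\,\dd\mu$, or $+\infty$ if $\mu\not\ll\pi$. It is jointly lower semicontinuous, it satisfies $\frac12\|\mu-\pi\|_1^2\le\mH(\mu|\pi)\le\int(\mu-\pi)^2/\pi$, and
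\begin{equation}\label{eq:entineq}
\int f\,\dd\mu\le\mH(\mu|\pi)+\ln\int e^f\,\dd\pi ,
\end{equation}
see e.g.~\cite{BGL,DE}. For any law $\pi$ on $\T^d$, the chain rule reads
\begin{equation}\label{eq:chain}
\mH(\nu|\pi\otimes\mM)=\mH(\nu^x|\pi)+\mJ(\nu),\qquad\text{where }\mJ(\nu):=\mH(\nu|\nu^x\otimes\mM).
\end{equation}
We call $\lambda$ a log-Sobolev constant of $\pi$ if $2\lambda\mH(\mu|\pi)\le\int|\na\ln(\mu/\pi)|^2\,\dd\mu$ for all $\mu$. By Gross's inequality, $\beta$ is a log-Sobolev constant of $\mM$. By the Holley--Stroock lemma, if $\lambda$ is one for $\pi$, then $\lambda e^{\inf f-\sup f}$ is one for the law proportional to $e^f\pi$. Both facts are in~\cite{BGL}. The second is not needed for Theorem~\ref{thm:kinetic}.

\section{Framework and results}\label{sec:results}

\subsection{The free energy and the kinetic process}

Fix $1\le m\le d$, $\alpha>0$ and $\epsilon\in(0,1]$, and write $x=(x_1,x_2)\in\T^m\times\T^{d-m}$. Functions of $x_1$ are also seen as functions on $\T^d$. Let
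\[
K_s(x_1)=(2\pi s)^{-m/2}\sum_{n\in\Z^m}e^{-|x_1+n|^2/(2s)},\qquad K=K_\epsilon .
\]
To a law $\rho$ on $\T^d$ we associate the biased potential and its Gibbs measure,
\[
\Phi_\rho=U+\frac\alpha\beta\,K\star\ln(K\star\rho),\qquad\Gamma(\rho)\propto e^{-\beta\Phi_\rho}.
\]
The kinetic Adaptive Biasing Potential process of~\cite{LLM} is the solution to~\eqref{eq:Langevin} with
\begin{equation}\label{eq:ABP}
b_t=-\na\Phi_{\rho_t},\qquad\nu_t=\mathrm{Law}(X_t,V_t),\qquad\rho_t=\nu_t^x .
\end{equation}
Since $K$ is smooth and positive, $\na\Phi_\rho(x)$ is bounded, and Lipschitz in $x$ and in $\rho$ for the Wasserstein distance $W_1$. The process is thus well defined, by the usual Picard iteration~\cite{Sznitman}, and second moments remain finite. The free energy of a law $\nu$ with finite second moment is
\[
\tilde\F_{\alpha,\epsilon}(\nu)=\int\Big(U+\frac{|v|^2}2\Big)\nu+\frac1\beta\int\nu\ln\nu+\frac\alpha\beta\int_{\T^d}(K\star\nu^x)\ln(K\star\nu^x),
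\]
with value $+\infty$ if $\nu$ has no density.

\begin{prop}\label{prop:min}
The map $\Gamma$ has a unique fixed point $\rs$, and $\ns=\rs\otimes\mM$ is the unique minimizer of $\tilde\F_{\alpha,\epsilon}$. The gap $\mE(\nu):=\beta\tilde\F_{\alpha,\epsilon}(\nu)-\beta\tilde\F_{\alpha,\epsilon}(\ns)$ satisfies
\begin{equation}\label{eq:sandwich}
\mH(\nu|\ns)\le\mE(\nu)\le\mH\big(\nu\,|\,\Gamma(\nu^x)\otimes\mM\big).
\end{equation}
\end{prop}

The main result is the following. It is~\cite[Theorem 4]{LLM}, with the prefactor denoted there by $C_{\alpha,\epsilon}$ equal to $2\beta$.

\begin{theorem}\label{thm:kinetic}
For all $\alpha>0$ and $\epsilon\in(0,1]$ there is $\kappa>0$ such that, whenever $\nu_0$ has finite second moment and finite entropy, the solution to~\eqref{eq:Langevin} and~\eqref{eq:ABP} satisfies
\[
\forall t\ge0,\qquad\mH(\nu_t|\ns)\le\mE(\nu_t)\le2e^{-\kappa t}\,\mE(\nu_0).
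\]
\end{theorem}

\subsection{Small regularization and the overdamped process}

Define $A\in C^\infty(\T^m)$ by $e^{-\beta A(x_1)}=\int\rho^*(x_1,x_2)\,\dd x_2$. The equilibrium of the scheme without regularization is $\rho^*_\alpha\propto\exp(-\beta U+\frac{\alpha\beta}{1+\alpha}A)$. Let $D$ and $D_\alpha$ be any log-Sobolev constants of $\rho^*$ and $\rho^*_\alpha$. The next statement is~\cite[Theorem 2]{LLM}, with the range of $\epsilon$ in which both estimates are proven there.

\begin{theorem}\label{thm:stability}
There are $C_1,C_2,C_3>0$, independent of $\alpha$ and $\epsilon$, with the following property. If $\epsilon\le C_1/(1+\alpha)$, then $\|\rs-\rho^*_\alpha\|_\infty\le C_2\epsilon$, and $D_{\alpha,\epsilon}=D_\alpha e^{-C_3\epsilon}$ is a log-Sobolev constant of $\rs$.
\end{theorem}

The overdamped results~\cite[Theorems 3 and 5]{LLM} follow. They concern the free energy gap $\mE(\rho):=\mE(\rho\otimes\mM)$, which bounds $\mH(\rho|\rs)$ from above by~\eqref{eq:sandwich}.

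\begin{cor}\label{cor:overdamped}
Let $\partial_t\rho_t=\na\cdot(\rho_t\na\Phi_{\rho_t})+\beta^{-1}\Delta\rho_t$, with $\rho_0$ of finite entropy. Then
\[
\mE(\rho_t)\le e^{-c_{\alpha,\epsilon}t}\mE(\rho_0),\qquad c_{\alpha,\epsilon}=\frac{2D}\beta\exp\Big(-\alpha m\ln4-\frac{m\alpha}{8\epsilon}\Big).
\]
If $\epsilon\le C_1/(1+\alpha)$, then also $\mE(\rho_t)\le Me^{-2D_{\alpha,\epsilon}t/\beta}$, where $M$ depends on $\rho_0$ only through $\mE(\rho_0)$.
\end{cor}

\subsection{Discussion about the rate}

The proof of Theorem~\ref{thm:kinetic} only uses that $K$ is a smooth, even, positive probability density. With $a=\|\na K\|_\infty$ and $k=\min K$, it gives $\kappa=c^3/(4(1+\theta)^2)$, where
\begin{equation}\label{eq:constants}
\theta=\frac{\alpha a^2}{\beta k},\qquad L=\|\na U\|_\infty+\frac\alpha\beta\|\na\ln K\|_\infty,\qquad c=\frac1{1+e^{4\beta(L+\sqrt d)^2}} .
\end{equation}
No second derivative of $U$ appears. On the other hand, this rate is crude. It degenerates as $\epsilon\to0$ or $\alpha\to\infty$, as does the unspecified rate of~\cite{LLM}, and we do not claim that it improves on the latter. The argument also relies on the compactness of the torus, so it does not replace~\cite{CLRW} on $\R^d$ or for estimates uniform in a number of particles.

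\section{Proofs of the results on the minimizers}

\subsection{An identity for the free energy}\label{sec:identity}

Let $\sigma$ be any law on $\T^d$. Since $K$ is even, $\int\nu^x\,K\star\ln(K\star\sigma)=\int(K\star\nu^x)\ln(K\star\sigma)$. Expanding the two relative entropies below therefore gives
\begin{equation}\label{eq:identity}
\beta\tilde\F_{\alpha,\epsilon}(\nu)=\mH\big(\nu\,|\,\Gamma(\sigma)\otimes\mM\big)+\alpha\,\mH(K\star\nu^x|K\star\sigma)-\ln Z_\sigma ,
\end{equation}
where $Z_\sigma=\int e^{-\beta(\Phi_\sigma+|v|^2/2)}\,\dd x\,\dd v$ does not depend on $\nu$.

\begin{proof}[Proof of Proposition~\ref{prop:min}]
The map $\Gamma$ is weakly continuous on the compact convex set of laws on $\T^d$, so it has a fixed point $\rs$ by the Schauder--Tychonoff theorem. With $\sigma=\rs$, identity~\eqref{eq:identity} gives $\mE(\nu)=\mH(\nu|\ns)+\alpha\mH(K\star\nu^x|K\star\rs)$. This proves the lower bound in~\eqref{eq:sandwich} and both uniqueness claims. With $\sigma=\nu^x$, it gives $\beta\tilde\F_{\alpha,\epsilon}(\nu)=\mH(\nu|\Gamma(\sigma)\otimes\mM)-\ln Z_\sigma$ and $\beta\tilde\F_{\alpha,\epsilon}(\ns)\ge-\ln Z_\sigma$. This proves the upper bound.
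\end{proof}

\subsection{Stability of the minimizer as $\epsilon\to0$}\label{sec:stability}

In one dimension, the sum defining $K$ is at least its largest term, and at most the maximum of the Gaussian plus its integral. Hence
\begin{equation}\label{eq:K}
e^{-m/(8\epsilon)}\le(2\pi\epsilon)^{m/2}K\le4^m .
\end{equation}
We will also use that $\|\ln(\mu/\pi)\|_\infty\le2\|f\|_\infty$ when $\mu$ and $\pi$ are laws with $\mu\propto e^f\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
All constants in this proof are independent of $\alpha$ and $\epsilon$.

\medskip\noindent\textbf{Step 1: An approximate fixed point.}
For $u\in C^\infty(\T^m)$, set $f_s=K_s\star e^u$. Since $\partial_sK_s=\frac12\Delta K_s$,
\[
R(u):=K\star\ln(K\star e^u)-u=\frac12\int_0^\epsilon K_s\star\Big(\Delta\ln f_s+\frac{\Delta f_s}{f_s}\Big)\dd s .
\]
Convolution with $K_s$ preserves lower bounds and does not increase $C^j$ norms. By the chain and product rules, it follows that for $u,u'$ in a given bounded subset of $C^{j+2}$,
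\begin{equation}\label{eq:R}
\|R(u)-R(u')\|_{C^j}\le C\epsilon\,\|u-u'\|_{C^{j+2}} .
\end{equation}
Set $u_{-1}=0$ and $u_{n+1}=-(\beta A+\alpha R(u_n))/(1+\alpha)$. As $R(0)=0$, we have $u_0=-\beta A/(1+\alpha)$. Induction on $n$, using~\eqref{eq:R}, gives
\begin{equation}\label{eq:un}
\forall n,j\ge0,\qquad\|u_n-u_{n-1}\|_{C^j}\le\frac{C_{n,j}\,\epsilon^n}{1+\alpha}.
\end{equation}
Fix $n=m+3$ and let $\sigma\propto e^{-\beta(U-A)+u_n}$. The $x_1$-marginal of $\sigma$ is proportional to $e^{u_n}$, so $\Gamma(\sigma)\propto e^{-\beta U-\alpha u_n-\alpha R(u_n)}$. In other words,
\[
\Gamma(\sigma)\propto e^r\sigma,\qquad r=(1+\alpha)(u_{n+1}-u_n),\qquad\|r\|_\infty\le C\epsilon^{m+4}.
\]

\noindent\textbf{Step 2: Comparison with the true fixed point.}
By~\eqref{eq:sandwich} applied to $\sigma\otimes\mM$, we have $\mH(\sigma|\rs)\le\mH(\sigma|\Gamma(\sigma))\le2\|r\|_\infty$. Pinsker's inequality and~\eqref{eq:K} then give
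\[
\|K\star\sigma-K\star\rs\|_\infty\le C\epsilon^{-m/2}\,\epsilon^{(m+4)/2}=C\epsilon^2 .
\]
Since $u_n$ is bounded, $K\star\sigma$ is bounded below by a positive constant. The same is then true of $K\star\rs$ if $C_1\le1$ is small enough. Thus $w=\beta(\Phi_\sigma-\Phi_{\rs})$ satisfies $\|w\|_\infty\le C\alpha\epsilon^2\le C\epsilon$. Finally
\[
\rs=\Gamma(\rs)\propto e^w\,\Gamma(\sigma)\propto e^{w+r+u_n-u_0}\rho^*_\alpha ,
\]
so that $\|\ln(\rs/\rho^*_\alpha)\|_\infty\le C\epsilon$ by~\eqref{eq:un}. The first claim follows because $\rho^*_\alpha$ is bounded uniformly in $\alpha$, and the second by the Holley--Stroock lemma.
\end{proof}

\section{Proofs of the convergence results}

\subsection{Dissipation of the free energy}\label{sec:dissipation}

Let $\nu_t$ be as in Theorem~\ref{thm:kinetic} and write $\Phi_t=\Phi_{\rho_t}$. Since $K\star\rho_t(y)=\E K(y-X_t)$,
\begin{equation}\label{eq:transport}
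\partial_t(K\star\rho_t)(y)=-\E\big[\na K(y-X_t)\cdot V_t\big].
\end{equation}
In particular, $\Phi_t$ and all its space derivatives are $C^1$ in time. The next lemma is the usual $H$-theorem, combined with Gross's inequality.

\begin{lem}\label{lem:dissipation}
For $0\le s\le t$, it holds $\mE(\nu_t)+2\int_s^t\mJ(\nu_\tau)\,\dd\tau\le\mE(\nu_s)$.
\end{lem}

\begin{proof}
By restarting the process we may take $s=0$. Let $G_t=e^{-\beta(\Phi_t+|v|^2/2)}$. Regard the force $-\na\Phi_t$ as given, and let $\mu_t=g_tG_t$ be the law of a solution to the linear equation~\eqref{eq:Langevin}. Then
\[
\partial_tg=-v\cdot\na_xg+(\na\Phi_t-v)\cdot\na_vg+\beta^{-1}\Delta_vg+\beta(\partial_t\Phi_t)\,g .
\]
Suppose first that $g_0$ is smooth, lies between two positive constants and has bounded derivatives. By the Feynman--Kac formula the same holds for $g_t$, locally uniformly in time. We may then integrate by parts, and apply Gross's inequality at fixed $x$, to get
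\begin{align*}
\frac{\dd}{\dd t}\int\mu_t\ln\frac{\mu_t}{G_t}&=-\frac1\beta\int|\na_v\ln g_t|^2\mu_t+\beta\int(\partial_t\Phi_t)\,\mu_t\\
&\le-2\mJ(\mu_t)+\beta\int(\partial_t\Phi_t)\,\mu_t .
\end{align*}
The integrated form of this inequality extends to $\mu_0=\nu_0$. Indeed, truncating, mollifying and normalizing $\nu_0/G_0$ gives regular data $\mu_0^n\to\nu_0$ in $L^1$, with $\int\mu^n_0\ln(\mu^n_0/G_0)\to\int\nu_0\ln(\nu_0/G_0)$. Then $\|\mu^n_t-\nu_t\|_1\le\|\mu^n_0-\nu_0\|_1\to0$, and we pass to the limit by lower semicontinuity and Fatou's lemma. It remains to note that $\int\nu_t\ln(\nu_t/G_t)=\beta\tilde\F_{\alpha,\epsilon}(\nu_t)$ and $\beta\int(\partial_t\Phi_t)\nu_t=\alpha\int\partial_t(K\star\rho_t)=0$.
\end{proof}

\subsection{Entropy contraction for the position}

This section concerns the linear equation~\eqref{eq:Langevin}. Forces are assumed continuous, and Lipschitz in $x$ uniformly in time.

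\begin{prop}\label{prop:position}
Let $t\in[1,2]$, $\Phi\in C^\infty(\T^d)$ and $\pi\propto e^{-\beta\Phi}$. Assume that $\|b_s\|_\infty\le L$ and $\|b_s+\na\Phi\|_\infty\le\delta$ for $s\le t$, and set $c=(1+e^{4\beta(L+\sqrt d)^2})^{-1}$. If $(X,V)$ solves~\eqref{eq:Langevin} with initial law $\nu_0$, then the law $\rho_t$ of $X_t$ satisfies
\[
\mH(\rho_t|\pi)\le(1-c^2)\,\mH(\nu_0|\pi\otimes\mM)+\frac{\beta\delta^2}c .
\]
\end{prop}

\begin{proof}
Consider two solutions to~\eqref{eq:Langevin} with the same initial law, whose forces differ by at most $\ell$. By Girsanov's theorem, the density of one path law with respect to the other is $e^{N_t-\langle N\rangle_t/2}$, for a continuous martingale $N$ with $N_0=0$ and $\langle N\rangle_t\le\beta\ell^2t/2\le\beta\ell^2$. By Jensen's inequality, the laws $q,q'$ of the two positions at time $t$ thus satisfy
\begin{equation}\label{eq:Girsanov}
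\forall p\ge1,\qquad\int\Big(\frac{\dd q}{\dd q'}\Big)^p\dd q'\le e^{p(p-1)\beta\ell^2/2}.
\end{equation}
Let $P(z,\cdot)$ be the law of $X_t$ under the force $b$, starting from $z\in\T^d\times\R^d$.

\medskip\noindent\textbf{Step 1: Uniform overlap.}
Given $z=(x,v)$ and $z'=(x',v')$, with $x,x'$ lifted to $\R^d$, set
\[
\eta_s=x'-x+(1-e^{-s})(v'-v)+\frac{s^2}{t^2}\,y ,
\]
where $y\in[-\frac12,\frac12]^d$ is chosen so that $\eta_t\in\Z^d$. For $s\le t$ we have $|\ddot\eta_s+\dot\eta_s|=2(1+s)|y|/t^2\le2\sqrt d$, whatever $z$ and $z'$. If $(X,V)$ starts from $z$, then $(X+\eta,V+\dot\eta)$ starts from $z'$ and solves~\eqref{eq:Langevin} with the force $b_s(\cdot-\eta_s)+\ddot\eta_s+\dot\eta_s$. Its position on the torus at time $t$ is still $X_t$.

Hence~\eqref{eq:Girsanov} applies to $q=P(z,\cdot)$ and $q'=P(z',\cdot)$, with $\ell=2L+2\sqrt d$ and $p=2$. Writing $f=\dd q/\dd q'$, the Cauchy--Schwarz inequality gives
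\[
1=\Big(\int f\,\dd q'\Big)^2\le\int\min(f,1)\,\dd q'\int(f+f^2)\,\dd q'\le\frac1c\int\min(f,1)\,\dd q' .
\]
This means that $|P(z,S)-P(z',S)|\le1-c$ for all $z,z'$ and all Borel sets $S$. Such a kernel contracts relative entropy by the factor $1-c$ (Lemma~\ref{lem:Dobrushin}). With $\sigma=(\pi\otimes\mM)P$, we obtain
\begin{equation}\label{eq:contraction}
\mH(\rho_t|\sigma)\le(1-c)\,\mH(\nu_0|\pi\otimes\mM).
\end{equation}

\noindent\textbf{Step 2: Change of reference measure.}
We use the weak triangle inequality familiar for Rényi divergences~\cite{Mironov}. Namely, by~\eqref{eq:entineq} applied to the function $c^{-1}\ln(\sigma/\pi)$,
\[
\mH(\rho_t|\pi)=\mH(\rho_t|\sigma)+\int\rho_t\ln\frac\sigma\pi\le(1+c)\,\mH(\rho_t|\sigma)+c\ln\int\Big(\frac\sigma\pi\Big)^{1+1/c}\pi .
\]
The law $\pi\otimes\mM$ is invariant under the force $-\na\Phi$, so~\eqref{eq:Girsanov} applies to $q=\sigma$ and $q'=\pi$ with $\ell=\delta$. The last term is therefore at most $(1+1/c)\beta\delta^2/2\le\beta\delta^2/c$, and~\eqref{eq:contraction} concludes the proof.
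\end{proof}

\subsection{The kinetic case}\label{sec:kinetic}

\begin{proof}[Proof of Theorem~\ref{thm:kinetic}]
Recall that $a=\|\na K\|_\infty$ and $k=\min K$, and that $\theta,L,c$ are given by~\eqref{eq:constants}. For any law $\rho$ we have $K\star\rho\ge k$ and $|\na K\star\rho|\le\|\na\ln K\|_\infty\,K\star\rho$, whence $\|\na\Phi_\rho\|_\infty\le L$. Set
\[
\mD=\mE(\nu_0)-\mE(\nu_2),\qquad\pi=\Gamma(\rho_0),\qquad h(t)=\mH(\nu_t|\pi\otimes\mM).
\]
Note that $h(0)<\infty$. By Lemma~\ref{lem:dissipation}, $\mE(\nu_t)$ is non-increasing and $\int_0^2\mJ(\nu_t)\,\dd t\le\mD/2$.

\medskip\noindent\textbf{Step 1: The dissipation controls the motion of the bias.}
Apply~\eqref{eq:entineq} to the laws $\nu_t$ and $\rho_t\otimes\mM$ and to the functions $(x,v)\mapsto\pm\lambda\na K(y-x)\cdot v$, with $\lambda>0$. In view of~\eqref{eq:transport}, this gives
\[
\lambda\,|\partial_t(K\star\rho_t)(y)|\le\mJ(\nu_t)+\frac{\lambda^2a^2}{2\beta}.
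\]
Optimizing in $\lambda$, we get $|\partial_t(K\star\rho_t)|^2\le2a^2\mJ(\nu_t)/\beta$. Hence, for $t\le2$, the quantity $\omega_t=\|K\star\rho_t-K\star\rho_0\|_\infty$ satisfies $\omega_t^2\le2a^2\mD/\beta$. Since $K\star\rho_0$ and $K\star\rho_t$ are at least $k$,
\begin{align}
\alpha\,\mH(K\star\rho_t|K\star\rho_0)&\le\frac\alpha k\,\omega_t^2\le2\theta\mD,\label{eq:move1}\\
\beta\,\|\na\Phi_t-\na\Phi_0\|_\infty^2&\le\beta\Big(\frac{\alpha a}{\beta k}\,\omega_t\Big)^2\le2\theta^2\mD.\label{eq:move2}
\end{align}

\noindent\textbf{Step 2: Two bounds on $h(t)$.}
Choose $t\in[1,2]$ such that $\mJ(\nu_t)\le\mD/2$. The chain rule~\eqref{eq:chain}, Proposition~\ref{prop:position} with $\Phi=\Phi_0$, and~\eqref{eq:move2} give
\[
h(t)=\mH(\rho_t|\pi)+\mJ(\nu_t)\le(1-c^2)\,h(0)+\Big(\frac{2\theta^2}c+\frac12\Big)\mD .
\]
In the other direction, identity~\eqref{eq:identity} with $\sigma=\rho_0$, and~\eqref{eq:move1}, give
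\[
h(0)-h(t)=\mE(\nu_0)-\mE(\nu_t)+\alpha\,\mH(K\star\rho_t|K\star\rho_0)\le(1+2\theta)\mD .
\]

\noindent\textbf{Step 3: Conclusion.}
Adding these two inequalities yields $c^2h(0)\le2(1+\theta)^2\mD/c$. Besides, $\mE(\nu_0)\le h(0)$ by~\eqref{eq:sandwich}. With $\kappa=c^3/(4(1+\theta)^2)$, we have shown that $\mD\ge2\kappa\,\mE(\nu_0)$, so that
\[
\mE(\nu_2)\le(1-2\kappa)\,\mE(\nu_0)\le e^{-2\kappa}\mE(\nu_0).
\]
Restart the process at times $2,4,\dots$ and use monotonicity in between. This gives $\mE(\nu_t)\le e^{2\kappa}e^{-\kappa t}\mE(\nu_0)$ for all $t\ge0$, and $e^{2\kappa}\le2$ since $\kappa\le1/4$. The bound on $\mH(\nu_t|\ns)$ is the first inequality in~\eqref{eq:sandwich}.
\end{proof}

\subsection{The overdamped case}\label{sec:overdamped}

This argument is not new: it is that of~\cite{LLM}, based on~\cite{Chizat,NWS}.

\begin{proof}[Proof of Corollary~\ref{cor:overdamped}]
For $t>0$ the solution is smooth and positive. If $\lambda_t$ is a log-Sobolev constant of $\Gamma(\rho_t)$, an integration by parts and~\eqref{eq:sandwich} give
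\[
\frac{\dd}{\dd t}\mE(\rho_t)=-\frac1\beta\int\Big|\na\ln\frac{\rho_t}{\Gamma(\rho_t)}\Big|^2\rho_t\le-\frac{2\lambda_t}\beta\,\mE(\rho_t).
\]
Moreover $\limsup_{t\to0}\mE(\rho_t)\le\mE(\rho_0)$, because $\int\rho_t\ln\rho_t\le\int\rho_0\ln\rho_0+\beta L^2t/4$ by Girsanov's theorem and the other terms are weakly continuous. By~\eqref{eq:K} and the Holley--Stroock lemma, we may take $\lambda_t=\beta c_{\alpha,\epsilon}/2$. This proves the first claim.

Next, $\Gamma(\rho_t)\propto e^{w_t}\rs$ with $\|w_t\|_\infty\le\alpha k^{-1}\|K\|_\infty\sqrt{2\mE(\rho_t)}$, by Pinsker's inequality. By the first claim, this bound is integrable over $t\in[0,\infty)$. Taking now $\lambda_t=D_{\alpha,\epsilon}e^{-2\|w_t\|_\infty}\ge D_{\alpha,\epsilon}(1-2\|w_t\|_\infty)$ proves the second claim.
\end{proof}

\appendix

\section{Dobrushin's coefficient and relative entropy}\label{sec:appendix}

The following lemma is due to~\cite{Cohen} on finite spaces; see~\cite{DLM} for general ones. We recall the classical proof.

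\begin{lem}\label{lem:Dobrushin}
Let $P$ be a Markov kernel such that $|P(z,S)-P(z',S)|\le1-c$ for all $z,z',S$, with $c\in(0,1)$. Then $\mH(\mu P|\pi P)\le(1-c)\,\mH(\mu|\pi)$ for all laws $\mu,\pi$.
\end{lem}

\begin{proof}
For a finite signed measure $\xi$, let $n(\xi)$ be the smaller of the masses of its positive and negative parts. We claim that $n(\xi P)\le(1-c)\,n(\xi)$. Changing $\xi$ into $-\xi$ if necessary, assume that the positive part has the smaller mass. Then $\xi\le n(\xi)(p-q)$ for two probability measures $p,q$. So $\xi P(S)\le(1-c)\,n(\xi)$ for every $S$, which proves the claim.

We may assume that $\mu\ll\pi$. Integrating the identity
\[
u\ln u-u+1=\int_0^1(\gamma-u)_+\frac{\dd\gamma}\gamma+\int_1^\infty(u-\gamma)_+\frac{\dd\gamma}\gamma
\]
against $\pi$, with $u=\dd\mu/\dd\pi$, gives $\mH(\mu|\pi)=\int_0^\infty n(\mu-\gamma\pi)\,\dd\gamma/\gamma$. The same formula holds for $\mu P$ and $\pi P$, and the lemma follows from the claim.
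\end{proof}

\end{document}
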